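\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{proof}[1][]{\par\noindent{\bf Proof#1: }}{\hfill$\Box$\par\medskip}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cQ{\mathcal Q}
\def\fA{\mathfrak A}\def\fI{\mathfrak I}
\def\FP{(\mathcal{FP})}\def\HFP{(\mathcal{HFP})}
\def\cn{\mathrm{cn}}\def\pcn{\mathrm{pcn}}
\def\Ind{\mathrm{Ind}_\partial}\def\ind{\mathrm{ind}}
\def\intx{\mathring X}

\title{Stable and unstable obstructions to the Fredholm perturbation property for manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

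\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

\noindent A compact connected manifold with corners $X$ has the Fredholm perturbation property if every elliptic $b$-operator on $X$ can be made Fredholm by adding a $b$-regularizing operator. We characterize the orientable manifolds with this property, in every dimension and codimension. The answer involves a corner morphism $\kappa_X:K_0(X,\partial X)\to K_1(\Sigma_X)$, where $\Sigma_X$ is the complex dual to the faces.\\
1) If $X$ has no vertex, or if $\dim X\le4$, the property holds if and only if $\kappa_X=0$. Here $X$ need not be orientable.\\
2) If $X$ is orientable, has a vertex and $\dim X\ge5$, the property holds if and only if $\dim X=5$, $X$ is not $\mathrm{spin}^c$ and $\kappa_X=0$.\\
3) Every face structure occurs on a manifold with the property. In particular the necessary condition $\chi_0(X)=0$ stated by Carrillo Rouse and Lescure does not hold in general. We give a corrected homological condition, which is necessary and sufficient up to codimension four, and in any codimension if there is no torsion.

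\noindent Statement 2) rests on determining which oriented manifolds with boundary carry an elliptic symbol that is homotopically nontrivial on a cotangent sphere.

\tableofcontents

\section{Introduction}

Elliptic operators on a closed manifold are Fredholm. On a manifold with boundary an elliptic $b$-operator may fail to be Fredholm, but a regularizing perturbation always repairs this, a fact which originates in \cite{APS}. Once there are corners, such a perturbation may not exist. This paper asks on which manifolds it exists for all elliptic operators.

Throughout, $X$ is a compact connected manifold with embedded corners, of dimension $n$, with $\partial X\ne\emptyset$. Faces are open and connected, and a {\it vertex} is a face of dimension zero. Operators act between sections of arbitrary complex vector bundles. We use the terminology of \cite{CL}.

\begin{definition}
An elliptic $b$-operator $D$ satisfies
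\begin{itemize}
\item $\FP$ if $D+R$ is fully elliptic, that is Fredholm, for some $R\in\Psi_b^{-\infty}$;
\item $\HFP$ if some fully elliptic operator has the same symbol class as $D$ in $K^0({}^bT^*X)$.
\end{itemize}
The manifold $X$ satisfies one of these properties if all its elliptic $b$-operators do.
\end{definition}

Carrillo Rouse and Lescure \cite{CL} compare these properties with the conormal homology $H_*^{\cn}(X)$, which is computed from a chain complex spanned by the faces. Write $H_0^{\pcn}(X)=\bigoplus_jH^{\cn}_{2j}(X)$ and let $\chi_0(X)$ be its rank. Their main theorem concerns products of manifolds of codimension at most three. It states that
\begin{equation}\label{CL1}
\FP\ \Longrightarrow\ \chi_0(X)=0,
\end{equation}
and that $\HFP$ holds if $H_0^{\pcn}(X)=0$, in particular if this group is torsion free and $\chi_0(X)=0$. We remove the restriction on the codimension and replace these implications by equivalences. We also show that (\ref{CL1}) has to be corrected.

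\medskip
{\bf The corner morphisms.} The dual complex $\Sigma=\Sigma_X$ has one $(p-1)$-simplex for each face of codimension $p\ge1$, and $H_p^{\cn}(X)=\widetilde H_{p-1}(\Sigma)$. There is a nerve map $\nu:\partial X\to\Sigma$, unique up to homotopy. The composition $\nu_*\circ\partial$, in $K$-homology and in integral homology, gives the {\it corner morphisms}
\[
\kappa_X:K_0(X,\partial X)\longrightarrow K_1(\Sigma),\qquad
\kappa_p:H_p(X,\partial X)\longrightarrow H_p^{\cn}(X).
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $X$ have dimension $n$ and arbitrary codimension.
\begin{enumerate}
\item $X$ satisfies $\HFP$ if and only if $\kappa_X=0$.
\item If $X$ has no vertex, or if $n\le4$, then $X$ satisfies $\FP$ if and only if $\kappa_X=0$.
\item If $X$ is orientable, has a vertex, and $n\ge5$, then $X$ satisfies $\FP$ if and only if $n=5$, $X$ is not $\mathrm{spin}^c$, and $\kappa_X=0$.
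\end{enumerate}
\end{theorem}

In odd dimensions, the additional obstruction in the third statement is invisible in $K$-theory. It lies in unstable homotopy groups of unitary groups. For instance, the cube $[0,1]^5$ satisfies $\HFP$ but not $\FP$, whereas its interior connected sum with $SU(3)/SO(3)$ satisfies $\FP$.

\medskip
{\bf The criterion in terms of corner cycles.} Consider the condition
\begin{equation}\tag{T}
H^{\cn}_{2j}(X)\ \text{is torsion free for every } j\ge2 .
\end{equation}
It always holds in codimension at most four, because the top conormal group is free.

\begin{theorem}\label{homological}
Let $X$ have arbitrary codimension.
\begin{enumerate}
\item If $X$ satisfies $\HFP$, then $\kappa_2=0$ and every $\kappa_{2j}$ has finite image.
\item Under {\rm(T)}, $X$ satisfies $\HFP$ if and only if $\kappa_{2j}=0$ for all $j$.
\item In codimension at most four, $\FP\Longleftrightarrow\HFP\Longleftrightarrow\kappa_2=0$ and $\kappa_4=0$.
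\end{enumerate}
\end{theorem}

The first statement is the corrected form of (\ref{CL1}). It only constrains those corner cycles which come from relative cycles of $X$. Example \ref{torus} is a solid torus with two corner circles which satisfies $\FP$ and has $\chi_0=1$. In fact $\FP$ puts no restriction at all on the face structure, and the bound four above is sharp.

\begin{theorem}\label{realization}\
\begin{enumerate}
\item For every $X$ there is an orientable $X'$ which has the same partially ordered set of faces, hence the same conormal homology, and satisfies $\FP$.
\item There is a manifold of codimension five for which all $\kappa_{2j}$ vanish and $\HFP$ fails. There is also a manifold which satisfies $\FP$ and has $\kappa_4\ne0$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} does not decide $\FP$ for nonorientable manifolds of dimension at least five that have a vertex. For these we obtain a criterion on symbols, but not an explicit classification; see Remark \ref{nonorientable}.

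\medskip
The stable part of our argument builds on several earlier works. Melrose and Nistor \cite{MeN} began the computation of the $K$-theory of the $b$-calculus, and Bunke \cite{Bu} introduced the face complex in his obstruction theory for Dirac operators. Nazaikinskii, Savin and Sternin \cite{NSS} characterized $\HFP$ for a given operator through the $K$-homology of a dual manifold. Carrillo Rouse, Lescure and Vel\'asquez \cite{CLV} computed the obstruction group rationally in every codimension, and treated perturbations after stabilization. Schick and Vel\'asquez \cite{SV} identified this group with $K_1(\Sigma)$ when all intersections of hyperfaces are connected. They also realized every finite simplicial complex as a dual complex, by connected sums which we use in the appendix. The obstruction of a given operator is computed up to codimension three in \cite{CL2}, and families are studied in \cite{Th}. Theorem \ref{index} below is a form of the results of \cite{NSS,SV} which keeps track of the index map; we prove it by the corona method of Higson and Roe \cite{HiR}.

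Without stabilization, perturbation results are due to Nistor \cite{Ni} in special cases, and to Monthubert and Nistor \cite[Theorem 7 of the arXiv version]{MoN} when there is no vertex. Statement 1 of Theorem \ref{main} and the vertex-free case of statement 2 are therefore close to known results. Our main contributions are the classification in the presence of vertices, based on Theorem \ref{essential}, and Theorems \ref{homological} and \ref{realization}.

\section{The $b$-calculus and the dual complex}

\subsection{Preliminaries on the $b$-calculus}

Let $H_1,\dots,H_N$ be the closed connected hyperfaces, with defining functions $\rho_i$. For a face $f$, let $I(f)$ be the set of $i$ with $f\subset H_i$. Let $\cK_b(X)$ be the norm closure of $\Psi_b^{-\infty}(X)$ on $L^2_b(X)$, and put $\cK_b(\partial X)=\cK_b(X)/\cK$ and $\fA=\overline{\Psi^0_b(X)}/\cK$. The connecting map of
\begin{equation}\label{symbolseq}
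0\longrightarrow\cK_b(\partial X)\longrightarrow\fA\longrightarrow C({}^bS^*X)\longrightarrow0
\end{equation}
induces the boundary analytic index $\Ind:K^0({}^bT^*X)\to K_0(\cK_b(\partial X))$. We use the following known facts.

\begin{itemize}
\item[(B1)] $\cK_b(X)=C^*(\Gamma)$, where the $b$-groupoid $\Gamma\rightrightarrows X$ is amenable and has connected source fibres. Its orbits are the faces, and $\Gamma|_f=f\times f\times\RR^{I(f)}$. Open unions of faces define ideals, with quotient given by restriction to the complement. Compactly supported pseudodifferential operators on $\Gamma$ are dense in $\overline{\Psi_b^0(X)}$ \cite{Mo,CL}.
\item[(B2)] An operator is fully elliptic if and only if it is Fredholm \cite{Lo}.
\item[(B3)] $D$ satisfies $\HFP$ if and only if $\Ind[\sigma_b(D)]=0$ \cite{NSS,CL}.
\item[(B4)] An elliptic $D$ of order zero defines a Fredholm module over $C_0(\intx)$, and $[\sigma_b(D)]\mapsto[D]$ is the Poincar\'e duality isomorphism $K^0({}^bT^*X)\to K_0(X,\partial X)$ \cite{Ka,MP}.
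\end{itemize}

Since $X$ is connected and has a boundary, it is homotopy equivalent to a finite complex of dimension less than $n$. Hence ${}^bT^*X\cong TX$ has a nowhere vanishing section. It follows that $K^1({}^bS^*X)\to K^0({}^bT^*X)$ is onto, and that the two bundles between which an elliptic operator acts are isomorphic.

It is enough to consider operators of order zero. Indeed, for a given order $m$, the calculus with a large parameter provides $\Lambda\in\Psi_b^{-m}$ and $Q\in\Psi_b^m$ with positive scalar symbols such that $S=1-Q\Lambda$ and $1-\Lambda Q$ are regularizing and of small norm. Then $\Lambda:L^2_b\to H^m_b$ is invertible. The identity $R=R(1+\dots+S^j)Q\Lambda+RS^{j+1}$ shows that $\Psi_b^{-\infty}\Lambda$ is dense in $\cK_b(X)$. So $D$ satisfies $\FP$ if and only if $D\Lambda$ does.

\subsection{The dual complex and the corner morphisms}

To a face $f\subset\partial X$ associate the standard simplex $\Delta_f\subset\RR^{I(f)}$. For each $J\subset I(f)$ there is exactly one face $g$ with $I(g)=J$ and $f\subset\overline g$. Identifying $\Delta_g$ with the corresponding side of $\Delta_f$ defines the cell complex $\Sigma$. Its augmented cellular chain complex, shifted by one degree, is the conormal complex of \cite{CL}. The {\it star}
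\[
\mathrm{St}(\Delta_f)=\bigcup_{h\subset\overline f}\mathring\Delta_h
\]
is contractible. Gluing the orthants $[0,\infty)^{I(f)}$ in the same way gives the open cone $\cO$ over $\Sigma$. Adding $\Sigma$ at infinity gives the closed cone $C\Sigma$.

\begin{definition}
A nerve map is a continuous map $\nu:\partial X\to\Sigma$ such that $\nu(f)\subset\mathrm{St}(\Delta_f)$ for every face $f\subset\partial X$.
\end{definition}

Nerve maps exist, and any two are homotopic. Both assertions follow by induction over the skeleta of a triangulation compatible with the closed faces, since the stars are contractible and $\mathrm{St}(\Delta_h)\subset\mathrm{St}(\Delta_f)$ for $h\subset\overline f$. Thus $\kappa_X$ and $\kappa_p$ are well defined.

Choose compatible collars. Then, for each $I$, the set $\{\rho_i<1,\ i\in I\}$ is the disjoint union of the products $\overline f\times[0,1)^I$ with $I(f)=I$, the $\rho_i$ being the coordinates of the second factor. For $x\in X$ let $I_x=\{i:\rho_i(x)<1\}$, and let $f_x$ be the face with $I(f_x)=I_x$ whose collar contains $x$. Define
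\[
t:\intx\longrightarrow\cO,\qquad t(x)=(-\log\rho_i(x))_{i\in I_x}\ \text{ in the orthant of }f_x .
\]
This map is proper, and it is Lipschitz for a $b$-metric. It induces a map $X/\partial X\to C\Sigma/\Sigma$.

\begin{lemma}\label{tnu}
$\kappa_X$ is the composition $K_0(X,\partial X)\xrightarrow{t_*}K_0(C\Sigma,\Sigma)\xrightarrow{\partial}K_1(\Sigma)$.
\end{lemma}
\begin{proof}
The map $x\mapsto(1-\rho_i(x))_{i\in I_x}$ sends $(X,\partial X)$ to the pair $(\{\max\le1\},\{\max=1\})$ in $\cO$, which is radially homeomorphic to $(C\Sigma,\Sigma)$. On $\partial X$ it is a nerve map. On $\intx$ it is $t$ followed by a homeomorphism of $\cO$ preserving each orthant. Linear interpolation is a proper homotopy from this homeomorphism to the identity.
\end{proof}

\subsection{Two facts about odd $K$-homology}

Let $\iota:H_1(Y)\to K_1(Y)$ be the edge map of the Atiyah--Hirzebruch spectral sequence of a CW complex $Y$. It is natural, and it is bijective if $\dim Y\le2$. We write $Y^{(r)}$ for the $r$-skeleton. The following lemma is standard.

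\begin{lemma}\label{AHSS}\
\begin{enumerate}
\item The map $\iota$ is injective for $B\ZZ/q$ and for every finite complex.
\item Let $Y$ be finite, with $H_{2j-1}(Y)$ torsion free for $j\ge2$. Then the torsion of $K_1(Y)$ lies in $\iota H_1(Y)$, and $K_1(Y^{(2r)})\to K_1(Y)$ is injective for all $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The reduced homology of $B\ZZ/q$ lies in odd degrees, so its spectral sequence degenerates. If $Y$ is finite, each nonzero element of $H_1(Y)$ is detected by a map to some $B\ZZ/q$.

2. All differentials have finite image, by the Chern character. No nonzero differential ends in an odd column: for the first column this is statement 1, and for the others it follows by induction from torsion freeness. So the graded pieces of $K_1(Y)$ are subgroups of the $H_{2j-1}(Y)$, which gives the first claim. The same applies to $Y^{(2r)}$, whose odd homology injects in that of $Y$. This gives the second claim.
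\end{proof}

\section{The computation of the boundary analytic index}

For a subcomplex $L\subset\Sigma$, let $X_L$ be the union of $\intx$ and of the faces $f$ with $\Delta_f\subset L$. It is open in $X$, and $B_L=C^*(\Gamma|_{X_L})/\cK$ is an ideal of $B_\Sigma=\cK_b(\partial X)$. Let $X^\#=\intx\sqcup\Sigma$ be the compactification defined by
\[
C(X^\#)=C_0(\intx)+t^*C(C\Sigma).
\]
This algebra acts on $L^2_b(X)$ by multiplication. Let $\cQ$ denote the Calkin algebra.

\begin{lemma}\label{commute}
The algebras $\fA$ and $C(X^\#)$ commute in $\cQ$, and $B_L\cdot C_0(X^\#\setminus L)=0$ in $\cQ$.
\end{lemma}
\begin{proof}
Let $P$ have order zero and compact support in $\Gamma$. It has finite propagation $r$ for a $b$-metric. Let $\phi\in C(X^\#)$ be real. Since $t$ is proper and Lipschitz, the oscillation of $\phi$ on balls of radius $r$ tends to zero at infinity.

Fix $\varepsilon>0$, put $\phi_\varepsilon=\varepsilon\lfloor\phi/\varepsilon\rfloor$, and let $e_j$ be the characteristic function of $\{\phi_\varepsilon=j\varepsilon\}$. If $\chi$ is the characteristic function of the complement of a large compact subset of $\intx$, then $e_iP\chi e_j=0$ for $|i-j|>1$. Hence $\|[\phi_\varepsilon,P\chi]\|\le2\varepsilon\|P\|$ and $\|[\phi,P]\chi\|\le4\varepsilon\|P\|$. The operator $[\phi,P](1-\chi)$ is compact by pseudolocality. So $[\phi,P]$ is compact.

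Now let $T$ have a smooth kernel with compact support in $\Gamma|_{X_L}$. Then $T=T\psi$ for some $\psi\in C_c(X_L)$. If interior points converge in $X$ to a point of a boundary face $g$, their coordinates $t_i$ with $i\notin I(g)$ stay bounded. Their limit points in $X^\#$ therefore lie in $\Delta_g$. Thus $\psi\phi\in C_0(\intx)$ whenever $\phi|_L=0$, and $T\phi$ is compact.
\end{proof}

For separable nuclear algebras $B$ and $C$, a homomorphism $\mu:B\otimes C\to\cQ$ has a class in $KK^1(B\otimes C,\CC)$. The Kasparov product with this class is a slant product $K_j(B)\to K^{j+1}(C)=KK^{j+1}(C,\CC)$.

\begin{lemma}\label{slant}
Let $I\subset B$ and $J\subset C$ be ideals with $\mu(I\otimes J)=0$. Let $\mu_1$ and $\mu_2$ be the induced homomorphisms on $I\otimes C/J$ and $B/I\otimes J$. The three slant products give a diagram which commutes up to sign:
\[
\begin{array}{ccccccc}
K_j(I)&\to&K_j(B)&\to&K_j(B/I)&\to&K_{j+1}(I)\\
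\downarrow&&\downarrow&&\downarrow&&\downarrow\\
K^{j+1}(C/J)&\to&K^{j+1}(C)&\to&K^{j+1}(J)&\to&K^{j}(C/J).
\end{array}
\]
\end{lemma}
\begin{proof}
The first two squares commute by functoriality. For the third, consider the extension
\[
0\to(I\otimes C/J)\oplus(B/I\otimes J)\to(B\otimes C)/(I\otimes J)\to B/I\otimes C/J\to0.
\]
Its class is $(\partial_B\otimes1,1\otimes\partial_C)$, where $\partial_B$ and $\partial_C$ are the classes of the two given extensions. The homomorphism $(\mu_1,\mu_2)$ extends to the middle algebra. By exactness, $(\partial_B\otimes1)\cdot[\mu_1]+(1\otimes\partial_C)\cdot[\mu_2]=0$.
\end{proof}

By Lemma \ref{commute}, multiplication gives homomorphisms $B_L\otimes C(L)\to\cQ$. Their slant products
\[
\theta_L:K_j(B_L)\longrightarrow K_{j+1}(L)
\]
are compatible with inclusions of subcomplexes.

\begin{theorem}\label{index}
Each $\theta_L$ is an isomorphism, and $\theta_\Sigma(\Ind[\sigma_b(D)])=\pm\kappa_X[D]$ for every elliptic $D$.
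\end{theorem}
\begin{proof}
We add the simplices of $L$ one at a time. By Lemma \ref{slant} and the five lemma, it is enough to show that
\begin{equation}\label{local}
K_j(C^*(\Gamma|_f))\longrightarrow K^{j+1}(C_0(\mathring\Delta_f))
\end{equation}
is bijective when $\Delta_f$ is a maximal simplex of $L$. Here $C^*(\Gamma|_f)=\cK(L^2(f))\otimes C_0(\RR^p)$, where $p$ is the codimension of $f$.

Let $e$ be the projection onto a unit vector of $C_c^\infty(f)$, and let $a\in C_0(\RR^p)$ have Fourier transform in $C_c^\infty$. Use the coordinates $t\in(0,\infty)^p$ in the collar of $f$. A lift of $e\otimes a$ is $e\otimes\chi(t)a(D_t)\chi(t)$, where $\chi$ is a product of cutoffs equal to $1$ for $t_i$ large. Its product with $\phi\in C_c(\mathring\Delta_f)$ equals $e\otimes a(D_t)\phi(t/|t|)$ modulo compact operators; here we view $\mathring\Delta_f$ as an open cell of $S^{p-1}$.

After a Fourier transform, the resulting extension of $C_0(\RR^p\times\mathring\Delta_f)$ is the restriction of the pseudodifferential extension of $C_0(\RR^p\times S^{p-1})$ on $\RR^p$. By the index theorem on $\RR^p$, its index map is the connecting map
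\[
K^1(\RR^p\times\mathring\Delta_f)\longrightarrow K^0(\RR^p\times\RR^p)=\ZZ .
\]
This map is bijective, since the union of the open ball with $\mathring\Delta_f$ is homeomorphic to a closed half-space. Our extension therefore generates $KK^1(C_0(\RR^{2p-1}),\CC)$. By Bott periodicity, (\ref{local}) is bijective.

For the index formula, apply Lemma \ref{slant} with $B=\fA$, $I=B_\Sigma$, $C=C(X^\#)$ and $J=C_0(\intx)$. We may assume that $\sigma_b(D)$ is a unitary matrix over $B/I=C({}^bS^*X)$. Its slant product is represented by the extension $(z-1)\otimes\phi\mapsto(D-1)\phi$ of $C_0(S^1\setminus\{1\})\otimes J$. Up to sign, this is the suspension of the Fredholm module $[D]$. So $\theta_\Sigma(\Ind[\sigma_b(D)])$ is, up to sign, the boundary of $[D]$ for the pair $(X^\#,\Sigma)$. Finally, $t$ extends to a map $(X^\#,\Sigma)\to(C\Sigma,\Sigma)$ which is the identity on $\Sigma$, and Lemma \ref{tnu} concludes the proof.
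\end{proof}

\section{Fredholm perturbations and vertices}

\subsection{A lifting criterion}

Put $\Sigma'=\Sigma^{(n-2)}$, so that $X_{\Sigma'}$ is the complement of the vertices. Let $\fA_E$ and $\fI_E$ be the analogues of $\fA$ and $B_{\Sigma'}$ for operators on a bundle $E\neq0$. The algebra $\fI_E$ is Morita equivalent to $B_{\Sigma'}$.

At a vertex $v$, an operator of order zero restricts to a Fourier multiplier on $\RR^n$. The multiplier extends continuously to the radial compactification $\mathbb B_v$ of ${}^bT_v^*X$, with the principal symbol as boundary value. By (B1) and (\ref{symbolseq}) we get an exact sequence
\begin{equation}\label{vertexseq}
0\longrightarrow\fI_E\longrightarrow\fA_E\longrightarrow C(S_X,\mathrm{End}\,E)\longrightarrow0,
\qquad S_X={}^bS^*X\cup\bigcup_v\mathbb B_v .
\end{equation}
We denote its index map, with values in $K_0(B_{\Sigma'})$, by $\ind$.

For scalar operators, the next lemma is a case of a theorem of Debord and Skandalis \cite{DS}. We give a proof which allows coefficients.

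\begin{lemma}\label{stable}
The algebra $\fI_E$ is stable.
\end{lemma}
\begin{proof}
Choose a real $\psi\in C^\infty(X)$ whose restriction to each face is a Morse function. The zero set $Z$ of its $b$-differential is compact and meets each face in a discrete set. Let $a$ and $b$ be smooth kernels with compact support in $\Gamma|_{X_{\Sigma'}}$. We claim that
\begin{equation}\label{osc}
\|a\,e^{i\lambda\psi}\,b\|\longrightarrow0\qquad(\lambda\to\infty).
\end{equation}
Take smooth functions $\chi_j$, equal to $1$ near $Z$, which decrease to the characteristic function of $Z$. The kernel of $a\chi_je^{i\lambda\psi}b$ is bounded by the continuous function $|a|*(\chi_j|b|)$. These functions are supported in a fixed compact set. They decrease pointwise to zero, because $Z$ has measure zero in each face of positive dimension. By Dini's theorem, $\|a\chi_je^{i\lambda\psi}b\|\to0$ as $j\to\infty$, uniformly in $\lambda$.

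For fixed $j$ there is a $b$-vector field $W$ with $W\psi=1-\chi_j$. For any connection on $E$,
\[
a(1-\chi_j)e^{i\lambda\psi}b=(i\lambda)^{-1}a[\nabla_W,e^{i\lambda\psi}]b=O(\lambda^{-1}),
\]
since $a\nabla_W$ and $\nabla_Wb$ are bounded. This proves (\ref{osc}), which then holds for all $a,b\in\fI_E$ by density.

For $a\ge0$ put $x=e^{i\lambda\psi}a^{1/2}$. Then $x^*x=a$, and $\|a\,xx^*\|$ is arbitrarily small for large $\lambda$. A separable $C^*$-algebra in which such elements exist for every $a\ge0$ is stable \cite[Theorem 2.1 and Proposition 2.2]{HjR}.
\end{proof}

\begin{proposition}\label{lifting}
An elliptic $D$ satisfies $\FP$ if and only if $\sigma_b(D)$ has an invertible extension $\tilde\sigma$ to $S_X$ with $\ind\,\tilde\sigma=0$.
\end{proposition}
\begin{proof}
If $D+R$ is Fredholm, its image in the quotient of (\ref{vertexseq}) is such an extension.

Conversely, let $\tilde\sigma$ be given. Let $M$ be the multiplier algebra of $\fI_E$, and let $\tau$ be the Busby map of (\ref{vertexseq}). By stability $K_1(M)=0$, so $\tau(\tilde\sigma)$ has class zero in $K_1(M/\fI_E)$. In the corona algebra of a stable algebra, an invertible element with trivial $K_1$-class is connected to $1$ through invertibles \cite[Proposition 4.9]{GR}. Hence $\tau(\tilde\sigma)$ lifts to an invertible $T\in M$.

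The pair $(T,\tilde\sigma)$ is an invertible element of the Busby pullback, which is $\fA_E$. It has the same principal symbol as $D$. So $D+R$ is Fredholm for some $b$-compact $R$, and we may approximate $R$ by an element of $\Psi_b^{-\infty}$.
\end{proof}

\subsection{The obstruction at a vertex}

\begin{definition}
Let $V$ be a Euclidean bundle of rank $n$ over a connected finite complex, with sphere bundle $\pi:S(V)\to Y$. A symbol of rank $k$ on $V$ is an isomorphism $\pi^*E\to\pi^*F$, where $E$ and $F$ are complex bundles of rank $k$ over $Y$. It is {\rm essential} if its restriction $S^{n-1}\to GL_k(\CC)$ to one fibre, equivalently to every fibre, is not null-homotopic.
\end{definition}

\begin{theorem}\label{operator}
Let $D$ be elliptic, with a symbol $\sigma$ of rank $k$.
\begin{enumerate}
\item If $X$ has no vertex, then $D$ satisfies $\FP$ if and only if $\Ind[\sigma]=0$.
\item If $X$ has a vertex and $D$ satisfies $\FP$, then $\Ind[\sigma]=0$ and $\sigma$ is not essential.
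\item The converse of 2 holds in each of the following cases: $n$ is even; $2k>n$; $n\le5$; $X$ satisfies {\rm(T)}.
\end{enumerate}
\end{theorem}
\begin{proof}
The image of $\ind\,\tilde\sigma$ in $K_0(B_\Sigma)$ is $\Ind[\sigma]$. So 1 and 2 follow from Proposition \ref{lifting}.

For 3, suppose that $\Ind[\sigma]=0$ and that $\sigma$ is not essential. Choose any invertible extension $\tilde\sigma$. In the exact sequence
\[
\bigoplus_vK^1(\RR^n)\xrightarrow{\ \partial\ }K_0(B_{\Sigma'})\longrightarrow K_0(B_\Sigma),
\]
the class $\ind\,\tilde\sigma$ lies in the image of $\partial$. Multiplying $\tilde\sigma$ by maps $g_v:(\mathbb B_v,\partial\mathbb B_v)\to(GL_k(\CC),1)$ adds $\sum_v\partial[g_v]$ to the index. If $n$ is even or $2k>n$, the map $\pi_n(U(k))\to\pi_n(U)=K^1(\RR^n)$ is onto. We can then make the index zero.

Suppose now that $n$ is odd and $2k<n$, so that $n\ge3$. We show that $\ind\,\tilde\sigma$ is already zero. Let $e$ be a face of dimension one, and let $S_e$ be the part of $S_X$ over $\overline e$. It is homeomorphic to $S^n$ if $\overline e$ is an interval, and to $S^1\times S^{n-1}$ if $\overline e$ is a circle. Trivializing $E$ over $\overline e$, we view $\tilde\sigma|_{S_e}$ as a map to $GL_k(\CC)$.

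The odd Chern character of such a map vanishes in degrees greater than $2k-1$, in particular in degree $n$. Hence $[\tilde\sigma|_{S_e}]\in K^1(S_e)$ is pulled back from $\overline e$. It is then represented by an invertible multiplication operator, and its index in $K_0(C^*(\Gamma|_e))$ is zero. By naturality, $\ind\,\tilde\sigma$ maps to zero in
\[
K_0(B_{\Sigma'}/B_{\Sigma^{(n-3)}})=\bigoplus_eK_0(C^*(\Gamma|_e)).
\]
So it comes from an element of $K_0(B_{\Sigma^{(n-3)}})$ whose image in $K_0(B_\Sigma)$ is zero. By Theorem \ref{index}, it remains to check that $K_1(\Sigma^{(n-3)})\to K_1(\Sigma)$ is injective. For $n=3$ the source is zero. For $n=5$ this map is $\iota:H_1(\Sigma)\to K_1(\Sigma)$, and Lemma \ref{AHSS}.1 applies. Under (T), use Lemma \ref{AHSS}.2.
\end{proof}

\section{Essential symbols on oriented bundles}

By Theorem \ref{operator}, one essential symbol on ${}^bT^*X$ rules out $\FP$ as soon as $X$ has a vertex. Such a symbol must be defined over all of $X$, so its existence is a global question. The answer for oriented bundles is as follows.

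\begin{theorem}\label{essential}
Let $V$ be an oriented Euclidean bundle of rank $n$ over a connected finite complex $Y$ of dimension less than $n$. Then $V$ carries an essential symbol, except in exactly the following cases:
\[
n=1;\qquad n=3;\qquad n=5\text{ and $V$ is not }\mathrm{spin}^c.
\]
\end{theorem}

We write $S^V$ for the fibrewise one-point compactification of $V$. Fibrewise maps preserve the points at infinity. A {\it stable} fibrewise map $S^V\to S^W$ is a fibrewise map $S^{V\oplus\RR^a}\to S^{W\oplus\RR^a}$ for some $a$.

\subsection{Construction in odd rank}

If $V=E\oplus\RR$ with $E$ complex, the fibration $U(m)\to U(m+1)\to S^{2m+1}$ produces a symbol on $V$. The first lemma shows that a stable map between the sphere bundles is enough. The second shows that such a map, of degree prime to $3$, always exists.

\begin{lemma}\label{clutch}
Let $n=2m+1\ge3$. Suppose there are a complex bundle $E$ of rank $m$ and a stable fibrewise map $S^V\to S^{E\oplus\RR}$ whose degree $j$ is not divisible by $m!$. Then $V$ carries an essential symbol of rank $m$.
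\end{lemma}
\begin{proof}
By Freudenthal's theorem, $\Omega^nS^n\to\Omega^{n+a}S^{n+a}$ is $(n-1)$-connected. Since $\dim Y\le n-1$, the given map desuspends, up to fibrewise homotopy, to a fibrewise map $S^V\to S^{E\oplus\RR}$ of degree $j$. We regard this as a map
\[
g:B(V)\longrightarrow S(E\oplus\CC)
\]
on the ball bundle, equal to $(0,1)$ on $S(V)$.

The Hermitian orthogonal complement $g^\perp$ is a complex bundle of rank $m$ over $B(V)$. It is isomorphic to the pullback of its restriction $F$ to the zero section. Over $S(V)$ it is equal to $\pi^*E$. This gives a symbol $\pi^*E\to\pi^*F$.

On a fibre, this symbol is a clutching function for the pullback of $U(m+1)\to S^{2m+1}$ by a map of degree $j$. The clutching function of $U(m+1)\to S^{2m+1}$ generates $\pi_{2m}(U(m))$, because $\pi_{2m}(U(m+1))=0$. By Bott's theorem \cite{Bo}, $\pi_{2m}(U(m))=\ZZ/m!$. The class of our symbol is thus $\pm j\ne0$ in $\ZZ/m!$.
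\end{proof}

\begin{lemma}\label{three}
Let $n=2m+1$. There are a complex bundle $E$ of rank $m$ and a stable fibrewise map $S^V\to S^{E\oplus\RR}$ of degree prime to $3$.
\end{lemma}
\begin{proof}
We first find a power $q$ of $3$ and a stable fibrewise map $u:S^{qV}\to Y\times S^{qn}$ of degree prime to $3$. Here $qV$ is the sum of $q$ copies of $V$. The argument is the classical one behind the finiteness of $J$-groups \cite{At}. Over $Y^{(1)}$, the orientation provides such a map with $q=1$.

Suppose that $u$, of degree $j$, is defined over $Y^{(i-1)}$, with $i\ge2$. Over an $i$-cell, choose an oriented trivialization of $V$. On the boundary of the cell, $u$ defines an element $j+o$ of the stable cohomotopy ring
\[
\pi^0(S^{i-1})=\ZZ\oplus\pi^s_{i-1},
\]
whose second summand has square zero. The map $u$ extends stably over the cell if and only if $o=0$. Replacing $u$ by $cu$, with $c\in\ZZ$, multiplies $o$ by $c$. Replacing $(q,u)$ by $(3q,u\wedge u\wedge u)$ replaces $j+o$ by $j^3+3j^2o$. The group $\pi^s_{i-1}$ is finite. So finitely many such operations, with $c$ prime to $3$, kill the obstructions on all $i$-cells. The degree stays prime to $3$, which completes the induction.

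Since $q$ is odd, we may form the class
\[
\tfrac{1-q}{2}\,\bigl([V\otimes\CC]-n\bigr)\in\widetilde K^0(Y).
\]
As $\dim Y\le2m$, it equals $[E]-m$ for a complex bundle $E$ of rank $m$. Its realification is $(1-q)([V]-n)$. Thus $V\oplus\RR^{qn}$ is stably isomorphic to $E\oplus\RR\oplus qV$. The smash product of $u$ with the identity of $S^{E\oplus\RR}$ is the required map.
\end{proof}

\subsection{Rank five}

\begin{proposition}\label{five}
For $n=5$, the bundle $V$ carries an essential symbol if and only if it is $\mathrm{spin}^c$.
\end{proposition}
\begin{proof}
Suppose that $V$ is $\mathrm{spin}^c$. We have $\pi_i(SO/U)=0$ for $i=1,3$. So over a complex of dimension at most four, the only obstruction to a stable complex structure is $W_3(V)$, which vanishes. Hence $V$ is stably isomorphic to $E\oplus\RR$, with $E$ complex of rank two. Lemma \ref{clutch} applies with $j=\pm1$.

Conversely, let $\sigma$ be essential. Its rank is two, since $\pi_4(U(k))=0$ for $k\ne2$, and we may take it unitary. Choose a section $s$ of $P=S(V)$, so that $V=V'\oplus\RR$ and $P=S^{V'}$. Identify $F$ with $E$ so that $\sigma\circ s=1$. The fibres of $P$ are simply connected, so $\det\sigma=e^{i\vartheta}$ for a real function $\vartheta$ vanishing on $s$. Multiplying $\sigma$ by $e^{-i\vartheta/2}$, we get a fibrewise based map
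\[
\sigma:P=S^{V'}\longrightarrow SU(E)=S^W,\qquad W=\mathfrak{su}(E).
\]
On each fibre it is the nonzero element $\eta\in\pi_4(S^3)$. The bundle $W$ is oriented of rank three. By the splitting principle, $c:=w_2(W)$ is the reduction of $c_1(E)$.

We use cohomology modulo two. The Thom class $U_W$ pulls back to a class of degree three on $P$ which vanishes on $s$. Therefore $\sigma^*U_W=0$. Let $Z$ be the mapping cylinder of $\sigma$. The exact sequence of the pair shows that $H^*(Z,P)$ is free over $H^*(Y)$ on two classes: the lift $u$ of $U_W$, of degree three, and $u'=\delta U_{V'}$, of degree five. We have
\[
Sq^1u=0,\qquad Sq^2u=c\,u+u',\qquad Sq^2u'=w_2(V)\,u'.
\]
The coefficient of $u'$ in the second formula is found by restricting to a fibre, where $Sq^2$ detects $\eta$. The other coefficients come from the Thom classes. The Adem relation $Sq^2Sq^2=Sq^3Sq^1$ and the Cartan formula now give
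\[
0=Sq^2(cu+u')=c^2u+c(cu+u')+w_2(V)u'=(c+w_2(V))\,u'.
\]
So $w_2(V)$ is the reduction of $c_1(E)$, and $V$ is $\mathrm{spin}^c$.
\end{proof}

\begin{proof}[ of Theorem \ref{essential}]
For even $n$, the signature symbol $\Lambda^+\to\Lambda^-$ restricts on each fibre to $2^{n/2}$ times a Bott generator, so it is essential. For $n=1$ and $n=3$, the group $\pi_{n-1}(U(k))$ is zero for every $k$. The case $n=5$ is Proposition \ref{five}. For $n=2m+1\ge7$, the number $m!$ is divisible by $3$, and Lemmas \ref{three} and \ref{clutch} give an essential symbol.
\end{proof}

\section{Fredholm perturbation properties and corner cycles}

\begin{proof}[ of Theorem \ref{main}]
1. By (B3) and Theorem \ref{index}, $D$ satisfies $\HFP$ if and only if $\kappa_X[D]=0$. By (B4), the classes $[D]$ fill $K_0(X,\partial X)$. In particular $\FP$ always implies $\kappa_X=0$.

2. Assume $\kappa_X=0$, so that $\Ind=0$. If there is no vertex, apply Theorem \ref{operator}.1. Otherwise $n\le4$. Restriction to a vertex $v$ sends $\Ind[\sigma]$, up to sign, to the class of $\sigma|_v$ in $K^0(\RR^n)=\pi_{n-1}(U)$. This class is therefore zero. For $n\le4$, the map $\pi_{n-1}(U(k))\to\pi_{n-1}(U)$ is injective for all $k$. So no symbol is essential, and Theorem \ref{operator}.3 applies.

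3. Apply Theorem \ref{essential} to $V={}^bT^*X\cong TX$, using that $X$ has the homotopy type of a complex of dimension less than $n$. If $n\ge6$, or if $n=5$ and $X$ is $\mathrm{spin}^c$, there is an essential symbol. After smoothing and quantizing it, we obtain an elliptic operator which fails $\FP$ by Theorem \ref{operator}.2. If $n=5$ and $X$ is not $\mathrm{spin}^c$, no symbol is essential. Theorem \ref{operator}.3 then shows that $\kappa_X=0$ implies $\FP$.
\end{proof}

\begin{proof}[ of Theorem \ref{homological}]
The Chern character identifies $\kappa_X\otimes\QQ$ with $\bigoplus_j\kappa_{2j}\otimes\QQ$.

1. If $\kappa_X=0$, it follows that each $\kappa_{2j}$ has finite image. A class $z\in H_2(X,\partial X)$ is represented by a compact oriented surface with boundary. The map $\kappa_X$ sends a $K$-homology fundamental class of this surface to $\pm\iota\kappa_2(z)$. So $\kappa_2(z)=0$ by Lemma \ref{AHSS}.1.

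2. Necessity follows from 1 and (T). Conversely, suppose that all $\kappa_{2j}$ vanish, and let $z\in K_0(X,\partial X)$. Then $\kappa_X(z)$ is a torsion element. By Lemma \ref{AHSS}.2 it equals $\iota(\alpha)$ for some $\alpha\in H_1(\Sigma)$.

Let $\chi:H_1(\Sigma)\to\QQ/\ZZ$ be any character. Since $\kappa_2=0$, the character $\chi\nu_*$ vanishes on the kernel of $H_1(\partial X)\to H_1(X)$. It is therefore induced by a character $\chi'$ of $H_1(X)$. Both take values in some $\ZZ/q$, and they define maps to $B\ZZ/q$ with $\chi\circ\nu\simeq\chi'|_{\partial X}$. As $\partial z$ maps to zero in $K_1(X)$,
\[
\iota(\chi(\alpha))=\chi_*\nu_*\partial z=0\quad\text{in }K_1(B\ZZ/q).
\]
Hence $\chi(\alpha)=0$ for every $\chi$, and $\alpha=0$.

3. Condition (T) holds, and the existence of a vertex forces $n\le4$. Combine 2 with Theorem \ref{main}.2.
\end{proof}

\begin{example}\label{torus}\rm
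Consider the solid torus
\[
X=\{(\theta,y)\in S^1\times\RR^2:\ |y|^2\le2+\cos\theta,\ |y|^2\le2-\cos\theta\}.
\]
Its two hyperfaces are annuli, which meet along two meridian circles. So $\Sigma$ is a circle, $H_2^{\cn}(X)=\ZZ$ and $\chi_0(X)=1$. The group $H_2(X,\partial X)$ is generated by the disc $\theta=0$. The boundary of this disc lies in a single face, which $\nu$ maps into a contractible star. Thus $\kappa_2=0$, and $X$ satisfies $\FP$.

This contradicts (\ref{CL1}) in codimension two. The argument in \cite{CL} relies on the nonvanishing of a map $i_!$, which is a Thom isomorphism followed by an extension by zero. Such an extension can induce the zero map in $K$-theory. By Theorem \ref{homological}.1, the implication (\ref{CL1}) does hold when all the maps $\kappa_{2j}\otimes\QQ$ are onto.
\end{example}

\begin{example}\rm
Let $X$ be a simple convex polytope of dimension $n$. Then $\Sigma\cong S^{n-1}$ and $\nu$ is a homotopy equivalence. So $\HFP$ holds exactly when $n$ is odd, and $\FP$ holds exactly when $n=1$ or $n=3$.

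The Wu manifold $SU(3)/SO(3)$ is orientable of dimension five, with $H^2(\,\cdot\,;\ZZ)=0$ and $w_2\ne0$. Its interior connected sum with $[0,1]^5$ is not $\mathrm{spin}^c$, and has $K_1(\Sigma)=K_1(S^4)=0$. It therefore satisfies $\FP$, although it coincides with the cube near the boundary.
\end{example}

\begin{remark}\label{nonorientable}\rm
Let $X$ be nonorientable, with a vertex and $n\ge5$. Proposition \ref{lifting} still characterizes $\FP$. If $n$ is even, if $n=5$, or if (T) holds, Theorem \ref{operator} shows that $\FP$ holds if and only if $\kappa_X=0$ and $TX$ carries no essential symbol. We have not determined which nonorientable bundles carry one. The class of a symbol in $\pi_{n-1}(U(k))$ then has order at most two, so the construction at the prime $3$ does not apply.
\end{remark}

\section{Appendix: prescribing the corner morphisms}

\begin{proposition}\label{prescribe}
Let $\Sigma$ be a dual complex or a nonempty finite simplicial complex. Let $(A,B)$ be a finite CW pair and $g:B\to\Sigma$ a map. There is an orientable $X$ without vertices, with $\Sigma_X\cong\Sigma$ as cell complexes, such that
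\[
\mathrm{im}\,\kappa_X=g_*\partial K_0(A,B),\qquad\mathrm{im}\,\kappa_p=g_*\partial H_p(A,B)\quad(p\ge2).
\]
\end{proposition}
\begin{proof}
Call a compact oriented manifold with corners $Y$, possibly disconnected, {\it labelled} if it is given a map $\lambda:\Sigma_Y\to\Sigma$ sending each simplex isomorphically onto a simplex. The label of a face $f$ is $\lambda(\Delta_f)$; interior faces have the empty label. Call a map $\gamma:\partial Y\to\Sigma$ {\it carried} if it sends each face into the star of its label. The map $\lambda\nu$ is carried, and any two carried maps are homotopic. By the {\it images} of $Y$ we mean the images of $\gamma_*\partial$ on $K_0$ and on $H_p$, $p\ge2$.

{\bf Step 1: a manifold with boundary.} Up to homotopy, $A$ is a polyhedron in a half-space $\RR^l_+$, meeting $\partial\RR^l_+$ in $B$. It has a neighbourhood $U$ with a retraction $(U,U\cap\partial\RR^l_+)\to(A,B)$. Choose a smooth function $h$, positive on $A$ and equal to $-1$ outside a compact subset of $U$. Arrange that $0$ is a regular value of $h$ and of its restriction to the boundary. Then
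\[
M=\{(z,y)\in\RR^l_+\times\RR:\ y^2=h(z)\}
\]
is a compact oriented manifold, and $(A,B)$ is a retract of $(M,\partial M)$. Composing $g$ with the retraction, we may assume $(A,B)=(M,\partial M)$.

{\bf Step 2: corners.} Let $g_1,\dots,g_N$ be the barycentric coordinates of $g$, indexed by the $0$-simplices of $\Sigma$. Choose smooth $h_i$ with $|h_i-g_i|<1/(2N)$, and set
\[
Y=M\cup_{\partial M}\{(y,s)\in\partial M\times[0,\infty):\ s+h_i(y)\le2\text{ for all }i\}.
\]
After adding small generic constants to the $h_i$, this is a manifold with corners by Sard's theorem. It is homeomorphic to $M$.

Consider a face on which the inequalities with $i\in I$ are equalities. There $h_i=\max_jh_j$ for $i\in I$, and hence $g_i>0$. The subset of $\Sigma$ where the coordinates indexed by $I$ are positive is the disjoint union of the stars of the simplices spanned by $I$. The face is mapped into one of these stars, and this defines its label. Then $g$ is carried, so $Y$ has the required images.

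{\bf Step 3: one face for each label.} Replace $Y$ by $Y\times S^r$, with $r>\dim\Sigma+2$, and let $n$ be its dimension. For each $(p-1)$-simplex of $\Sigma$, add a disjoint copy of $S^n\cap([0,\infty)^p\times\RR^{n+1-p})$, whose dual complex we identify with that simplex. The images do not change, and now every label occurs.

If two distinct faces have the same label, form the connected sum at points $x$ and $x'$ of these faces as in \cite{SV}, matching the hyperfaces with equal labels. Do this away from a fixed slice $Y\times\{*\}$. Since the faces have positive dimension, the gluing can be chosen to respect orientations. The result is labelled and has fewer faces. After finitely many steps we reach a connected $X$ without vertices for which $\lambda$ is an isomorphism. Its images contain those of $Y$, because it contains the slice.

It remains to see that a connected sum does not enlarge the images. Let $Y''$ be obtained from $Y'$ by one such sum. Collapsing the neck maps $Y''$ to $\overline Y=Y'/(x\sim x')$.

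If $x$ and $x'$ are boundary points, choose a carried map on $\partial Y'$ which sends both to the barycentre of their label. It descends to the quotient $\partial\overline Y$ of $\partial Y'$, and pulls back to a carried map on $\partial Y''$. So the corner morphisms of $Y''$ factor through the homology of $(\overline Y,\partial\overline Y)$, which is that of $(Y',\partial Y')$.

If $x$ and $x'$ are interior points, these morphisms factor through $(\overline Y,\partial Y')$. Up to homotopy, $\overline Y$ is $Y'$ with a $1$-cell attached. So $(Y',\partial Y')\to(\overline Y,\partial Y')$ is onto in $K_0$ and in $H_p$ for $p\ge2$, and the images are again not enlarged.
\end{proof}

\begin{proof}[ of Theorem \ref{realization}]
1. Apply Proposition \ref{prescribe} with $\Sigma=\Sigma_X$ and $A=B$ a point. The resulting $X'$ has no vertex and $\kappa_{X'}=0$. It satisfies $\FP$ by Theorem \ref{main}.2.

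2. Let $B$ be a triangulated double suspension of $\RR P^2$. It has dimension four and $K_1(B)=\ZZ/2$, and its only reduced homology group is $H_3(B)=\ZZ/2$. Attach cells to $B$ to obtain an Eilenberg--MacLane space $K(\ZZ/2,3)$. This space has trivial reduced complex $K$-theory \cite{AH}, and hence trivial reduced $K$-homology by universal coefficients. So there is a finite subcomplex $A\supset B$ such that $K_1(B)\to K_1(A)$ is zero. The map $H_*(B)\to H_*(A)$ is injective.

Take $\Sigma=B$, the pair $(A,B)$ and $g=\mathrm{id}$. The resulting manifold has codimension five, all its $\kappa_{2j}$ vanish, and $\kappa_X\ne0$. So $\HFP$ fails.

Finally, take for $\Sigma$ a finite simplicial complex homotopy equivalent to $A$. Take the pair $(D^4,S^3)$, and let $g$ be induced by a generator of $\pi_3(B)$. Then $\kappa_X=0$ and $\kappa_4\ne0$. Since there is no vertex, $\FP$ holds.
\end{proof}

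\end{document}
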